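\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\DF}{\mathcal{D}_F}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title{Linear independence of values of $G$-functions without a zero estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
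Let $F(z)=\sum_{k\ge0}A_kz^k$ be a non-polynomial $G$-function with coefficients in a number field $\K$, and let $z_0\in\K^*$ be such that $F$ extends analytically along the segment $[0,z_0]$. Fischler and Rivoal proved that the values at $z_0$ of the functions $\sum_{k\ge0}A_kz^{k+n}/(k+n)^s$, with $n\ge1$ and $0\le s\le S$, span a $\K$-vector space of dimension at least $\frac{1+o(1)}{[\K:\Q]C(F)}\log(S)$, provided $z_0$ is an ordinary point of a $G$-operator that annihilates $F$. We give a short proof of this theorem, which also removes the assumption that $z_0$ is an ordinary point.

No Pad\'e approximation problem, Shidlovsky-type lemma or saddle point estimate is used. Instead, an elementary reduction of poles shows that the vector spaces spanned by the auxiliary linear forms make up a decreasing sequence of non-zero spaces. This sequence is eventually constant, and Siegel's determinant argument applies to its limit.
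\end{abstract}

\section{Introduction}

We view $\Qbar$ as a subfield of $\C$. Following Siegel \cite{siegel}, we call $F(z)=\sum_{k=0}^\infty A_kz^k\in\Qbar[[z]]$ a $G$-function when, for some $C>0$, it has the following properties.

\smallskip

1. For every $n\ge0$, the Galois conjugates of $A_n$ have modulus at most $C^{n+1}$.

2. For every $n\ge0$, the numbers $A_0,\ldots,A_n$ have a common denominator $\le C^{n+1}$.

3. Some non-zero operator in $\Qbar(z)[\frac{d}{dz}]$ annihilates $F$.

\smallskip

\noindent Standard examples are the algebraic elements of $\Qbar[[z]]$, the polylogarithms $\Li_s(z)=\sum_{k\ge1}z^k/k^s$ and, as Siegel showed, the hypergeometric series
\begin{equation}\label{eqhyper}
\sum_{k=0}^\infty\frac{(a_1)_k\cdots(a_p)_k}{(b_1)_k\cdots(b_p)_k}z^k,\qquad a_i\in\Q,\quad b_i\in\Q\setminus\Z_{\le0},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$.

Little is known in general about the value of a $G$-function at an algebraic point that is not very close to $0$. More can be said about families of such values. Denote by $\DF$ the largest open set, star-shaped at $0$, to which $F$ extends holomorphically. The functions
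$$
F_n^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+n)^s}z^{k+n},\qquad n\ge1,\quad s\in\Z,
$$
extend to $\DF$ as well (see \S\ref{subsecdef}), and this paper is devoted to the following result.

\begin{Th}\label{thmain}
Let $F$ be a $G$-function which is not a polynomial. There exists $C(F)>0$, depending only on $F$, with the following property. Let $\K$ be a number field that contains the Taylor coefficients of $F$, and let $z_0\in\K\cap\DF$ be non-zero. Then the space
$$
\Phi_S=\Span_\K\big\{F_n^{[s]}(z_0)\ :\ n\ge1,\ 0\le s\le S\big\}
$$
satisfies
$$
\dim_\K\Phi_S\ge\frac{1+o(1)}{[\K:\Q]\,C(F)}\log(S)\qquad\mbox{as }S\to\infty.
$$
\end{Th}

We shall also recover the upper bound $\dim_\K\Phi_S\le\ell_1S+\mu$, where the integers $\ell_1$ and $\mu$ of \S\ref{subsecrel} depend only on $F$.

\bigskip

Fischler and Rivoal proved Theorem \ref{thmain} first for $z_0$ inside the disk of convergence \cite[Theorem 3]{FR1}, and then on a star-shaped cut plane, assuming that $z_0$ is not a singularity of a given $G$-operator annihilating $F$ \cite[Theorem 1]{FR2}. The statement above contains both results, and a little more. For instance it applies to $F(z)=\big((2+\sqrt{1-z})/3\big)^{1/2}$ at $z_0=-3$, a point outside the disk of convergence at which another branch of $F$ is ramified.

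When $F(z)=1/(1-z)$, the space $\Phi_S$ is spanned by $1,\Li_1(z_0),\ldots,\Li_S(z_0)$. For $|z_0|<1$ this case goes back to Rivoal \cite{rivoal} and Marcovecchio \cite{marco}. Lower bounds of order $\sqrt{S/\log(S)}$ are now known for polylogarithms, by the work of Fischler \cite{fischler} in the unit disk and of Mistiaen \cite{mistiaen} outside it. Their proofs use Shidlovsky's lemma and do not cover general $G$-functions. In another direction, Lepetit \cite{lepetit} has extended \cite{FR1} to denominators $(k+\beta+n)^s$ with $\beta\in\Q$; we come back to this in Remark \ref{remshift}.

\bigskip

Our only input from the theory of $G$-functions, besides the example \eqref{eqhyper}, consists of three classical properties of $G$-operators, that is, of operators in $\Qbar(z)[\frac d{dz}]$ satisfying Galochkin's condition. They are due to Andr\'e, Chudnovsky and Katz (see \cite[\S3]{andre}, \cite{andrelivre} and \cite{DGS}), and they are taken for granted in \cite{FR1,FR2} too.
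\begin{itemize}
\item[(G1)] A non-zero operator of minimal order annihilating a given $G$-function is a $G$-operator.
\item[(G2)] A product of $G$-operators is a $G$-operator.
\item[(G3)] A $G$-operator is Fuchsian, with rational exponents. If it annihilates $f(1/z)$, where $f\in\Qbar[[z]]$, then $f$ is a $G$-function.
\end{itemize}

Let us describe the proof. As in \cite{rivoal,FR1,FR2}, and in the spirit of Ball and Rivoal \cite{BR}, we start from the rational function
\begin{equation}\label{eqRn}
R_n(X)=n!^{S-r}\,\frac{(X-rn+1)_{rn}}{(X+1)_{n+1}^S}.
\end{equation}
The analytic continuation of $\sum_kR_n(k)A_kz^k$ and its first few derivatives take very small values at $z_0$, and these values belong to $\Phi_S$. The difficulty is to show that they are not degenerate. It is overcome in \cite{FR1} by singularity analysis and the saddle point method. In \cite{FR2} the authors set up a Pad\'e approximation problem involving all solutions of the differential equation and their monodromy, and they compute the rank of the linear forms by proving a new version of Shidlovsky's lemma.

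We do not compute any rank. Let $W_n\subset\Phi_S$ be the $\K$-span of the small values attached to $R_n$. We show directly that
$$
\{0\}\ne W_{n+1}\subset W_n
$$
for large $n$. Hence $W_n$ is eventually a fixed space $W\neq\{0\}$. This space has a basis of very small numbers for every large $n$, and this forces its dimension to be large. This argument, Proposition \ref{propW} below, takes about a page and replaces \S\S2--6 of \cite{FR2}.

Proposition \ref{propW} is the only part of the proof for which we claim novelty. It rests on reduction of poles modulo the image of an adjoint operator, a standard device in symbolic summation (see \cite{BS}). Linear forms that vanish on such an image are also used in Pad\'e approximation, for instance by Kawashima \cite{kawashima}. Other ways to avoid a full rank assumption in a linear independence criterion appear in \cite[Corollary 2]{FR1} and \cite[Proposition 1]{fischler}. The estimates we need are essentially those of \cite{rivoal,FR1,FR2}; we prove all of them, and indicate the origin of each.

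\bigskip

The paper is organized as follows. In \S\ref{secform} we attach to $F$ and $z_0$ a linear form on a space of rational functions, and we exhibit elements of its kernel. Proposition \ref{propW} is proved in \S\ref{secspan}, and the estimates in \S\ref{secest}. We deduce Theorem \ref{thmain} in \S\ref{secfin}.

\section{A linear form on rational functions}\label{secform}

In this section we express all the numbers we need as values of one linear form $\Lambda$, and we translate the differential equation of $F$ into a property of $\Lambda$. From now on $F$, $\K$ and $z_0$ are as in Theorem \ref{thmain}, and $\theta=z\frac d{dz}$.

\subsection{Definition of $\Lambda$}\label{subsecdef}

Let $\calR$ be the $\K$-algebra of all $R\in\K(X)$ whose finite poles are negative integers. For $R\in\calR$ we put
$$
F_R(z)=\sum_{k=0}^\infty R(k)A_kz^k.
$$
Given integers $j\ge1$ and $q\ge0$, consider the operator
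\begin{equation}\label{eqI}
(I_{j,q}f)(z)=\int_0^1t^{j-1}(1-t)^qf(tz)\,dt,\qquad\mbox{for which}\qquad I_{j,q}z^k=\frac{q!}{(k+j)_{q+1}}z^k.
\end{equation}
It preserves holomorphy on $\DF$, because $\DF$ is star-shaped. We have $F_{X^q}=\theta^qF$, and $F_{(X+j)^{-s}}=I_{j,0}^sF$ for $s\ge1$. By partial fraction expansion, every $F_R$ therefore extends holomorphically to $\DF$, and we may define a $\K$-linear map
$$
\Lambda:\calR\to\C,\qquad\Lambda(R)=F_R(z_0).
$$
For all $j\ge1$ and $s\in\Z$ we have
\begin{equation}\label{eqFjs}
F_j^{[s]}(z_0)=z_0^j\,\Lambda\big((X+j)^{-s}\big).
\end{equation}

\subsection{Relations coming from the differential equation}\label{subsecrel}

We fix a non-zero operator $L$ of minimal order $\mu$ such that $LF=0$. We choose it in terms of $F$ only, with polynomial coefficients defined over $\Q(A_0,A_1,\ldots)\subset\K$. After multiplying it on the left by a power of $z$, we may write
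$$
L=\sum_{i=0}^\ell Q_i(\theta)\circ z^i\qquad\mbox{with }Q_i\in\K[X],\quad\deg Q_i\le\mu,\quad Q_0Q_\ell\ne0.
$$
The indicial polynomials of $L$ at $0$ and $\infty$ are $Q_0(X)$ and $Q_\ell(\ell-X)$. By (G1) and (G3), {\em both $Q_0$ and $Q_\ell$ have degree $\mu$, and all their roots are rational}. We let $m\ge1$ be the least integer such that $Q_0(-j)Q_\ell(-j)\ne0$ for all integers $j\ge m$, and we put $\ell_1=\ell+m-1$.

With the convention that $A_k=0$ for $k<0$, the equation $LF=0$ reads
\begin{equation}\label{eqrecA}
\sum_{i=0}^\ell Q_i(k)A_{k-i}=0\qquad\mbox{for all }k\ge0.
\end{equation}
In particular $\ell\ge1$, since $F$ is not a polynomial.

\begin{lem}\label{lemT}
For any $R\in\calR$, the rational function
$$
(TR)(X)=\sum_{i=0}^\ell z_0^i\,Q_i(X+i)R(X+i)
$$
belongs to $\calR$, and $\Lambda(TR)=0$.
\end{lem}

\begin{proof}
Each function $U_i(X)=Q_i(X+i)R(X+i)$ lies in $\calR$. Multiplying \eqref{eqrecA} by $R(k)z^k$ and summing over $k\ge0$ gives $\sum_{i=0}^\ell z^iF_{U_i}(z)=0$ near $0$, hence on $\DF$. It remains to take $z=z_0$.
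\end{proof}

Let us apply Lemma \ref{lemT} to $R=(X+j)^{-s}$, expanding each $Q_i$ by Taylor's formula at $-j$. By \eqref{eqFjs} we obtain, for all $j,s\ge1$,
\begin{equation}\label{eqrecF}
\sum_{i=0}^\ell Q_i(-j)F_{j+i}^{[s]}(z_0)=-\sum_{i=0}^\ell\sum_{t=1}^\mu\frac{Q_i^{(t)}(-j)}{t!}F_{j+i}^{[s-t]}(z_0).
\end{equation}
If $j\ge m$, this relation can be solved for $F_{j+\ell}^{[s]}(z_0)$. Moreover, for $1-\mu\le s\le0$ the number $F_j^{[s]}(z_0)$ is a $\K$-linear combination of $\Lambda(1),\ldots,\Lambda(X^{\mu-1})$. By induction on $s$ and $j$, the space $\Phi_S$ lies in the span of these $\mu$ numbers and of the $F_j^{[s]}(z_0)$ with $1\le j\le\ell_1$ and $1\le s\le S$. Thus
\begin{equation}\label{equpper}
\dim_\K\Phi_S\le\ell_1S+\mu.
\end{equation}

\section{The space spanned by the auxiliary linear forms}\label{secspan}

In this section we prove the result that takes the place of a zero estimate. We fix integers $S>r\ge1$, define $R_n$ by \eqref{eqRn}, and put
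$$
N=\mu+\ell(S+1),\qquad J_{n,k}=\Lambda(X^kR_n),\qquad W_n=\Span_\K(J_{n,0},\ldots,J_{n,N-1}).
$$
We always assume that $n\ge\max(N,\ell_1)$. The degree of a rational function is that of its numerator minus that of its denominator, so that $\deg R_n=-(S-r)n-S$. For $k<N$ the function $X^kR_n$ has negative degree and poles of order at most $S$. Therefore $W_n\subset\Phi_S$ by \eqref{eqFjs}.

\begin{Prop}\label{propW}
There exists a non-zero subspace $W$ of $\Phi_S$ such that $W_n=W$ for all sufficiently large $n$.
\end{Prop}

\begin{proof}
Let $E_n$ be the $\K$-vector space of all $R\in\calR$ such that
\begin{itemize}
\item[$(a)$] all finite poles of $R$ have order at most $S$;
\item[$(b)$] $R$ vanishes at $0,1,\ldots,rn-1$;
\item[$(c)$] $\deg R<\deg R_n+N$.
\end{itemize}
Poles are allowed at {\em all} negative integers, whatever the value of $n$. Since conditions $(b)$ and $(c)$ get stronger as $n$ increases, we have $E_{n+1}\subset E_n$.

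\medskip

\noindent{\bf Step 1:} $\Lambda(E_n)=W_n$.

\smallskip

The elements of $E_n$ with no pole to the left of $-n-1$ are exactly the functions $PR_n$ with $P\in\K[X]$ and $\deg P<N$. Their images under $\Lambda$ make up $W_n$. So it is enough to remove the other poles of a given $R\in E_n$, without leaving $E_n$ and without changing $\Lambda(R)$.

Assume that the leftmost pole of $R$ is $-j$, with $j\ge n+2$, and let $s\le S$ be its order. Consider
$$
U(X)=\frac{X(X-1)\cdots(X-rn-\ell+1)}{(X+1)_{n+1-\ell}^S\,(X+j-\ell)^s}\in\calR.
$$
Its poles have order at most $S$, the leftmost one being $\ell-j$, of order $s$. It vanishes at $0,\ldots,rn+\ell-1$, and $\mu+\deg U=\deg R_n+N-s$. Hence $Q_i(X+i)U(X+i)\in E_n$ for every $i\in\{0,\ldots,\ell\}$, so that $TU\in E_n$.

If $i<\ell$, all poles of $Q_i(X+i)U(X+i)$ lie to the right of $-j$. If $i=\ell$, the leftmost pole is $-j$ and it has order exactly $s$; indeed $Q_\ell(\ell-j)\ne0$ because $j-\ell\ge m$. Consequently there exists $\lambda\in\K$ such that $R-\lambda TU\in E_n$ has no pole to the left of $-j$, and a pole of order at most $s-1$ at $-j$. By Lemma \ref{lemT} we have $\Lambda(R-\lambda TU)=\Lambda(R)$. Finitely many such operations remove all poles to the left of $-n-1$.

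\medskip

\noindent{\bf Step 2:} $\Lambda(E_n)\ne\{0\}$.

\smallskip

Let $q=S(n+1)$. For every $j\ge1$, the function $q!\,(X-rn+1)_{rn}/(X+j)_{q+1}$ belongs to $E_n$. Since
\begin{equation}\label{eqder}
\sum_{k=0}^\infty(k-rn+1)_{rn}A_kz^k=z^{rn}F^{(rn)}(z),
\end{equation}
Eq. \eqref{eqI} shows that its image under $\Lambda$ is
$$
\int_0^1t^{j-1}(1-t)^q(tz_0)^{rn}F^{(rn)}(tz_0)\,dt.
$$
By Weierstrass' approximation theorem, a continuous function on $[0,1]$ with all moments equal to zero vanishes identically. If all these integrals were zero, then $F^{(rn)}$ would vanish on the segment $[0,z_0]$, and $F$ would be a polynomial.

\medskip

By these two steps, $(W_n)$ is a non-increasing sequence of non-zero vector spaces of finite dimension. It is therefore eventually constant.
\end{proof}

\section{Analytic and arithmetic estimates}\label{secest}

In this section we bound the numbers $J_{n,k}$, and then the two kinds of algebraic numbers from which their coordinates will be built in \S\ref{secfin}. The symbols $O$ and $o$ refer to $n\to\infty$, all other data being fixed.

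\subsection{An upper bound for $|J_{n,k}|$}

The following estimate corresponds to \cite[Proposition 3]{FR2}.

\begin{lem}\label{lemsmall}
There exists $c_0>1$, depending only on $F$ and $z_0$, such that
$$
\max_{0\le k<N}|J_{n,k}|=O(a^n)\qquad\mbox{with }a=c_0^r\,r^{r-S}.
$$
\end{lem}

\begin{proof}
Let $\Omega_\rho$ be the compact convex set of points at distance at most $\rho$ from the segment $[0,z_0]$. Choose $\rho>0$ such that $\Omega_{2\rho}\subset\DF$, and let $M$ be the maximum of $|F|$ on $\Omega_{2\rho}$. Eqs. \eqref{eqI} and \eqref{eqder} give
$$
F_{R_n}=n!^{-r}\,I_{1,n}^S\big(z^{rn}F^{(rn)}\big),
$$
and Cauchy's inequality gives $|z^{rn}F^{(rn)}(z)|\le M(rn)!\,|z/\rho|^{rn}$ on $\Omega_\rho$. Now $t^r(1-t)\le1/r$ for $0\le t\le1$, so a bound $|f(z)|\le c|z|^{rn}$ on $\Omega_\rho$ implies $|I_{1,n}f(z)|\le r^{-n}c|z|^{rn}$ on $\Omega_\rho$. Using this $S$ times, together with $(rn)!\le r^{rn}n!^r$, we obtain $|F_{R_n}|\le Ma^n$ on $\Omega_\rho$ with $c_0=1+|z_0|/\rho$. Since $J_{n,k}=(\theta^kF_{R_n})(z_0)$ and $N$ does not depend on $n$, the lemma follows from Cauchy's inequality on the disk $|z-z_0|\le\rho$.
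\end{proof}

\subsection{Partial fraction coefficients}

Let $\mathcal E$ be a finite set of algebraic numbers. We denote by $\den(\mathcal E)$ the least positive integer $d$ such that $d\mathcal E$ consists of algebraic integers, and we put
$$
H(\mathcal E)=\den(\mathcal E)\cdot\max\big\{|\sigma(x)|\ :\ x\in\mathcal E\cup\{1\},\ \sigma\in\mathrm{Gal}(\Qbar/\Q)\big\}.
$$
We write $H(x)$ for $H(\{x\})$. If every element of $\mathcal E$ is a sum of at most $M\ge1$ products $\pm x_1\cdots x_t$ with $x_i\in\mathcal E_i\cup\{1\}$, then clearly
\begin{equation}\label{eqH}
H(\mathcal E)\le M\,H(\mathcal E_1)\cdots H(\mathcal E_t).
\end{equation}

For $0\le k<N$ let us write
\begin{equation}\label{eqpf}
X^kR_n(X)=\sum_{j=1}^{n+1}\sum_{s=1}^S\frac{c_{n,k,j,s}}{(X+j)^s},
\end{equation}
and let $\calC_n$ be the set of all these coefficients, for a given $n$. The next lemma is a variant of \cite[Lemmes 4 and 5]{rivoal}. We prove it by multiplying out simple fractions, as in \cite{zudilin}.

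\begin{lem}\label{lempf}
We have $H(\calC_n)\le\big((2e)^S(e(r+1))^r\big)^{n+o(n)}$.
\end{lem}

\begin{proof}
The function $X^kR_n$ is the product of the $S$ fractions $P_i(X)/(X+1)_{n+1}$, where $P_i=(X-in+1)_n$ for $1\le i\le r$, $P_{r+1}=n!\,X^k$, and $P_i=n!$ for $r+1<i\le S$. Since $\deg P_i\le n$, we have
$$
\frac{P_i(X)}{(X+1)_{n+1}}=\sum_{j=1}^{n+1}(-1)^{j-1}\binom n{j-1}\frac{P_i(-j)}{n!}\cdot\frac1{X+j}.
$$
The numbers $P_i(-j)/n!$ are integers. Their modulus is $\binom{j+in-1}n\le\binom{(r+1)n}n\le(e(r+1))^n$ if $i\le r$, and $j^k$ or $1$ otherwise. Hence $X^kR_n$ is a $\Z$-linear combination of products of $S$ factors $1/(X+j)$ with $1\le j\le n+1$, and the moduli of the coefficients add up to at most $2^{Sn}(e(r+1))^{rn}(n+1)^N$.

Let $d_n=\mathrm{lcm}(1,\ldots,n)$. The partial fraction coefficients of a product of $t$ such factors belong to $d_n^{1-t}\Z$ and have modulus at most $2^{t-1}$. This is obvious if all factors are equal, and otherwise it follows by induction on $t$ from the identity
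$$
\frac1{(X+j)(X+j')}=\frac1{j'-j}\Big(\frac1{X+j}-\frac1{X+j'}\Big).
$$
We take $t=S$ and use the prime number theorem in the form $d_n=e^{n+o(n)}$.
\end{proof}

\subsection{Coordinates of the numbers $F_j^{[s]}(z_0)$}

We now solve \eqref{eqrecF} by variation of constants. The two lemmas below are a condensed form of \cite[Lemma 2 and Proposition 1]{FR1}.

Let us call a sequence $(x(j))_{j\ge m}$ of algebraic numbers {\em moderate} if $H(\{x(m),\ldots,x(n)\})\le e^{O(n)}$. The Taylor coefficients of a $G$-function form a moderate sequence. Moderate sequences are stable under shifts of the index and, by \eqref{eqH}, under termwise sums and products.

\begin{lem}\label{lemgreen}
There exist moderate sequences $u_1,\ldots,u_\ell,v_1,\ldots,v_\ell$, depending only on $L$, with the following property. If two sequences $x$ and $g$ satisfy
\begin{equation}\label{eqinhom}
\sum_{i=0}^\ell Q_i(-j)\,x(j+i)=g(j)\qquad\mbox{for all }j\ge m,
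\end{equation}
then
\begin{equation}\label{eqgreen}
x(k)=\sum_{h=1}^\ell u_h(k)\Big(x(m+h-1)+\sum_{j=m}^{k-\ell}v_h(j)g(j)\Big)\qquad\mbox{for all }k\ge m.
\end{equation}
\end{lem}

\begin{proof}
Put $\mathbf x_j={}^t(x(j),\ldots,x(j+\ell-1))$ and $\mathbf e={}^t(0,\ldots,0,1)$. Then \eqref{eqinhom} reads
$$
\mathbf x_{j+1}=M_j\mathbf x_j+\frac{g(j)}{Q_\ell(-j)}\mathbf e,
$$
where $M_j$ is a companion matrix with determinant $(-1)^\ell Q_0(-j)/Q_\ell(-j)\ne0$. Let $Y_m$ be the identity matrix, and $Y_{j+1}=M_jY_j$. Then $Y_j=(u_h(j+i-1))_{1\le i,h\le\ell}$, where $u_1,\ldots,u_\ell$ are solutions of \eqref{eqinhom} with $g=0$. We define
$$
\mathbf v_j={}^t(v_1(j),\ldots,v_\ell(j))=\frac1{Q_\ell(-j)}Y_{j+1}^{-1}\mathbf e,
$$
so that $Y_{j+1}^{-1}\mathbf x_{j+1}-Y_j^{-1}\mathbf x_j=g(j)\mathbf v_j$. If $k\ge m+\ell$, we sum over $m\le j\le k-\ell$, multiply by $Y_{k-\ell+1}$ and take the last coordinate: this gives \eqref{eqgreen}. If $m\le k<m+\ell$, then \eqref{eqgreen} holds because $Y_m$ is the identity.

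Let us prove that $u_h$ is moderate, by considering $y=\sum_{j\ge m}u_h(j)z^{-j}$. For $j\ge m$, the coefficient of $z^{-j}$ in $Ly$ is $\sum_iQ_i(-j)u_h(j+i)=0$. Thus $z^{m-1}Ly$ is a polynomial of degree less than $\ell$, and $y$ is annihilated by $(\frac d{dz})^\ell\circ z^{m-1}L$. This is a $G$-operator by (G1) and (G2), since $\frac d{dz}$ and $z^{m-1}L$ have minimal order for $1$ and $F$ respectively. By (G3), the sequence $u_h$ is moderate.

Finally, by Cramer's rule $v_h(j)$ is the product of a cofactor of $Y_{j+1}$, which is moderate, and of
$$
\frac1{Q_\ell(-j)\det Y_{j+1}}=\frac{\pm1}{Q_0(-m)}\prod_{i=m}^{j-1}\frac{Q_\ell(-i)}{Q_0(-i-1)}.
$$
Recall that $Q_0$ and $Q_\ell$ have the same degree and rational roots. The last product is therefore $\gamma^{j-m}$ times the coefficient of $z^{j-m}$ in a series \eqref{eqhyper}, for some $\gamma\in\Qbar$. Hence $v_h$ is moderate.
\end{proof}

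Let $\calG_n$ be the set of all numbers $u_h(k)$ and $u_h(k)v_h(j)$, with $1\le h\le\ell$ and $m\le j,k\le n$. By Lemma \ref{lemgreen} and \eqref{eqH}, there exists $C_0>1$, {\em depending only on $F$}, such that $H(\calG_n)\le C_0^n$ for all $n\ge m$.

\begin{lem}\label{lemcoord}
Let $\varphi_1,\ldots,\varphi_p:\C\to\K$ be $\K$-linear maps. Then for any $S\ge0$, the set
$$
\calX_{S,n}=\big\{\varphi_\nu\big(F_j^{[s]}(z_0)\big)\ :\ 1\le\nu\le p,\ 1\le j\le n,\ 1-\mu\le s\le S\big\}
$$
satisfies $H(\calX_{S,n})\le\big(H(z_0)\,C_0^S\big)^ne^{o(n)}$.
\end{lem}

\begin{proof}
If $s\le0$, Eq. \eqref{eqFjs} shows that $\varphi_\nu(F_j^{[s]}(z_0))$ is $z_0^j$ times a polynomial in $j$ with coefficients in $\K$. This settles the case $S=0$.

Assume now that $S\ge1$. Let $\calP_n$ consist of the numbers $Q_i^{(t)}(-j)/t!$ with $0\le i\le\ell$, $1\le t\le\mu$ and $1\le j\le n$, together with the finitely many initial values $\varphi_\nu(F_j^{[S]}(z_0))$, $j\le\ell_1$. Then $H(\calP_n)=O(n^\mu)$. Applying $\varphi_\nu$ to \eqref{eqrecF}, we see that $x(j)=\varphi_\nu(F_j^{[S]}(z_0))$ satisfies \eqref{eqinhom} with
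$$
g(j)=-\sum_{i=0}^\ell\sum_{t=1}^\mu\frac{Q_i^{(t)}(-j)}{t!}\varphi_\nu\big(F_{j+i}^{[S-t]}(z_0)\big).
$$
For $k\le n$, Eq. \eqref{eqgreen} involves $g(j)$ only when $j+\ell\le n$. Therefore every element of $\calX_{S,n}$ is a sum of $O(n)$ products $\pm x_1x_2x_3$ with $x_1\in\calG_n\cup\{1\}$, $x_2\in\calP_n\cup\{1\}$ and $x_3\in\calX_{S-1,n}\cup\{1\}$. By \eqref{eqH} we get
$$
H(\calX_{S,n})\le O(n^{\mu+1})\,C_0^n\,H(\calX_{S-1,n}),
$$
and the lemma follows by induction on $S$.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{secfin}

In this section we apply Siegel's determinant argument \cite{siegel} to the space $W$ of Proposition~\ref{propW}.

\begin{proof}
Fix $S>r\ge1$. Let $(\vartheta_1,\ldots,\vartheta_p)$ be a $\K$-basis of $W$, so that $1\le p\le\dim_\K\Phi_S$. We extend the coordinate forms of this basis to $\K$-linear maps $\varphi_1,\ldots,\varphi_p:\C\to\K$. None of these objects depends on $n$. Eqs. \eqref{eqpf} and \eqref{eqFjs} yield
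$$
\varphi_\nu(J_{n,k})=\sum_{j=1}^{n+1}\sum_{s=1}^Sc_{n,k,j,s}\,z_0^{-j}\,\varphi_\nu\big(F_j^{[s]}(z_0)\big).
$$
Let $\mathcal E_n$ be the set of these numbers, for $1\le\nu\le p$ and $0\le k<N$. Put $\delta_n=\den(\mathcal E_n)$ and $H_n=H(\mathcal E_n)\ge\delta_n$. By \eqref{eqH} and Lemmas \ref{lempf} and \ref{lemcoord},
$$
H_n\le b^{n+o(n)}\qquad\mbox{with }b=H(z_0)\,H(1/z_0)\,(2eC_0)^S\,(e(r+1))^r.
$$

Let $n$ be large. Since $W_n=W$, there are indices $k_1,\ldots,k_p<N$ such that $(J_{n,k_1},\ldots,J_{n,k_p})$ is a basis of $W$. The matrix
$$
B_n=\big(\delta_n\varphi_\nu(J_{n,k_i})\big)_{1\le i,\nu\le p}
$$
is then invertible. Its entries are algebraic integers of $\K$, all of whose conjugates have modulus at most $H_n$. Thus $|\sigma(\det B_n)|\le p!\,H_n^p$ for every embedding $\sigma:\K\to\C$. Moreover $B_n$ maps ${}^t(\vartheta_1,\ldots,\vartheta_p)$ to ${}^t(\delta_nJ_{n,k_1},\ldots,\delta_nJ_{n,k_p})$, so that Cramer's rule and Lemma \ref{lemsmall} give
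$$
|\vartheta_1\det B_n|\le p!\,H_n^{p-1}\delta_n\max_{0\le k<N}|J_{n,k}|=O(a^nH_n^p).
$$
The norm of $\det B_n$ is a non-zero rational integer, whence
$$
1\le\prod_\sigma|\sigma(\det B_n)|\le\big(a\,b^{p[\K:\Q]}\big)^ne^{o(n)}.
$$
Letting $n\to\infty$, we obtain
$$
\dim_\K\Phi_S\ge p\ge\frac{\log(1/a)}{[\K:\Q]\log(b)}.
$$

We now take $r=\lfloor S/\log(S)^2\rfloor$ and let $S\to\infty$. Since $c_0$ and $C_0$ depend neither on $r$ nor on $S$, we have
$$
\log(1/a)=(S-r)\log(r)-r\log(c_0)\sim S\log(S)\qquad\mbox{and}\qquad\log(b)\sim S\log(2eC_0).
$$
Theorem \ref{thmain} follows, with $C(F)=\log(2eC_0)$.
\end{proof}

\begin{Remark}\label{remshift}
Lepetit \cite[\S1]{lepetit} left open whether his lower bound for the values of $\sum_kA_kz^{k+n}/(k+\beta+n)^s$, where $\beta\in\Q$ is not a negative integer, holds outside the disk of convergence. The proof above adapts to this setting, with a constant $C(F,\beta)$. One may assume $\beta\ge0$, because the space attached to $\beta$ contains the one attached to $\beta+1$. The changes are as follows.
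\begin{itemize}
\item Put $F_R(z)=\sum_kR(k+\beta)A_kz^k$ and insert a factor $t^\beta$ in the integral \eqref{eqI}. Then $F_{XR}=(\theta+\beta)F_R$ and $I_{j,q}z^k=q!\,z^k/(k+\beta+j)_{q+1}$.
\item Replace $Q_i(X)$ with $Q_i(X-\beta)$ in the definitions of $m$ and $T$, and from then on. This replaces $L$ with $z^\beta Lz^{-\beta}$, which is again a $G$-operator \cite[\S2.1]{lepetit}.
\item Move the prescribed zeros of $R_n$, and of all rational functions in \S\ref{secspan}, from $0,1,2,\ldots$ to $\beta,\beta+1,\beta+2,\ldots$
\item In Lemma \ref{lempf} the integers $\binom{j+in-1}n$ become the rational numbers $\binom{\beta+j+in-1}n$, which are $O((e(r+1))^n)$ and have denominators dividing $\den(\beta)^{2n}$. This multiplies $b$ by $\den(\beta)^{2r}$, which does not affect the asymptotics of $\log(b)$.
\end{itemize}
\end{Remark}

\bigskip

\noindent{\em Key words and phrases.} $G$-functions, $G$-operators, linear independence, reduction of poles, linear recurrences.

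\medskip

\noindent{\em 2020 Mathematics Subject Classification.} Primary 11J72; Secondary 11J91, 34M35, 39A06.

\end{document}
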